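\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}

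\title{A syzygy criterion for strong $F$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,K)$ be an excellent $S_2$ local ring of dimension $d$ and prime characteristic, with canonical module $\omega_R$. We prove that $R$ is strongly $F$-regular if $\omega_R$ is a direct summand of the $n$-th syzygy of an $F$-rational module-finite local $R$-algebra and $H^i_\m(R)=0$ for $d-n<i<d$. This extends the canonical ideal criterion of De Stefani and N\'u\~nez-Betancourt from codimension one to every codimension, and for $F$-finite rings the extended condition is also necessary. We also show that $F$-rationality descends along local homomorphisms of finite flat dimension, and that strong $F$-regularity does so when the source is $\QQ$-Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,K)$ be an excellent local ring of characteristic $p>0$, and let $I$ be a proper ideal. One would like to know when mild singularities of $R/I$ force mild singularities of $R$. For $I$ generated by a nonzero divisor this is the deformation problem. It has a positive answer for $F$-rationality \cite[Theorem 4.2]{HHbase}. For $F$-regularity the answer is positive if $R$ is $\QQ$-Gorenstein \cite{AKM}, and negative in general \cite{Singh}.

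Enescu \cite{Enescu} and Ma \cite{Ma} found that canonical ideals behave better than principal ones. Following their work, De Stefani and N\'u\~nez-Betancourt proved that if $R$ is $S_2$, $I\cong\omega_R$, and $R/I$ is $F$-rational, then $R$ is strongly $F$-regular \cite[Theorem 1.1]{DSNB}. They also showed that this condition is not necessary. Ma and Schwede gave a version for big Cohen-Macaulay algebras which includes mixed characteristic \cite[Proposition 6.31]{MS}. For normal rings, these results belong to the theory of inversion of adjunction \cite{Schwede,Das,MSTWW}. The forms of that theory in higher codimension in \cite{Takagi,Schwede} start either from a regular ambient ring, or from a log $\QQ$-Gorenstein pair of which $V(I)$ is a center of $F$-purity.

The condition $I\cong\omega_R$ says that $\omega_R$ is the first syzygy of $R/I$. We show that one may use any syzygy, that $\omega_R$ need only be a direct summand of it, and that $R/I$ may be replaced by any module-finite local algebra. The next statement follows from our main result, Theorem \ref{MainTech}.

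\begin{theorem}\label{MainThm}
Let $(R,\m,K)$ be an excellent $S_2$ local ring of dimension $d$ and characteristic $p>0$, with canonical module $\omega_R$. Suppose that there are an $F$-rational finite local $R$-algebra $A$ and an integer $n\geq0$ such that $\omega_R$ is a direct summand of the syzygy $\Omega^n(A)$, and
\[
H^i_\m(R)=0\quad\text{for } d-n<i<d. \tag{$V_n$}
\]
Then $R$ is strongly $F$-regular. Conversely, if $R$ is $F$-finite and strongly $F$-regular, then such $A$ and $n$ exist.
\end{theorem}

Condition $(V_n)$ is empty for $n\leq1$, and it holds for every $n$ if $R$ is Cohen-Macaulay. The hypotheses force $n=d-\dim A$. The theorem of \cite{DSNB} is the case $n=1$, $A=R/I$, $I\cong\omega_R$, and in that case we also remove the $S_2$ hypothesis (Corollary \ref{NoS2}). The converse is elementary and uses $n=0$. The case $A=K$ has a separate history: Takahashi \cite[Corollary 4.4]{Takahashi}, extending a theorem of Dutta \cite{Dutta}, showed that a Cohen-Macaulay ring is regular if $\omega_R$ is a summand of a syzygy of $K$.

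The same method extends the two deformation theorems quoted above. In particular, they hold for all ideals of finite projective dimension.

\begin{theorem}\label{FlatDim}
Let $R\to A$ be a local homomorphism of finite flat dimension between excellent local rings of characteristic $p>0$.
\begin{enumerate}
\item If $A$ is $F$-rational, then $R$ is $F$-rational.
\item If $A$ is strongly $F$-regular and $R$ is $\QQ$-Gorenstein, then $R$ is strongly $F$-regular.
\end{enumerate}
\end{theorem}

We also prove a sharp numerical form of Theorem \ref{MainThm} (Theorem \ref{Threshold}), and a version in mixed characteristic (Theorem \ref{Mixed}).

As in \cite{Ma,DSNB,MS}, the plan is to find the socle of the injective hull of $K$ in the local cohomology of $A$. The argument of \cite{DSNB} then uses that $R/I$ is Gorenstein and that $R_I$ is regular. Here $A$ need not be Gorenstein, and we do not localize at its generic point. Instead we show that tight closure can be carried from one end of a resolution to the other (Proposition \ref{Transfer}).

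In what follows, $(R,\m,K)$ is a Noetherian local ring of dimension $d$, $E$ is the injective hull of $K$, and $(-)^\vee=\Hom_R(-,E)$. We write $\Omega^n(N)$ for the $n$-th syzygy in a minimal $R$-free resolution of $N$, with $\Omega^0(N)=N$. A \emph{finite local $R$-algebra} is a local $R$-algebra which is finitely generated as an $R$-module. Its structure map need not be injective or surjective.

\section{Preliminaries}

\subsection{Canonical modules}
Suppose that $R$ is complete, so that $\omega_R=H^d_\m(R)^\vee$. If $M$ is a finitely generated module with $\dim M\leq s$, and $B$ is any module, then the \v{C}ech complex gives
\begin{equation}\label{Top}
B\otimes_RH^s_\m(M)\cong H^s_\m(B\otimes_RM).
\end{equation}
In particular, $H^d_\m(B)^\vee\cong\Hom_R(B,\omega_R)$, naturally in $B$. We need the following facts.

\begin{proposition}[\cite{Aoyama,HHomega}]\label{Canonical}
Let $R$ be complete. Set $U=\ann\omega_R$ and $S=\Hom_R(\omega_R,\omega_R)$.
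\begin{enumerate}
\item The associated primes of $\omega_R$ are the primes $\p$ with $\dim R/\p=d$. For these primes, $(\omega_R)_\p$ is a canonical module for $R_\p$. The ideal $U$ is the largest submodule of $R$ of dimension less than $d$.
\item $S$ is a commutative module-finite extension of $R/U$, and the cokernel of $R\to S$ has dimension at most $d-2$. Both $\omega_R$ and $S$ are $S_2$ as $R/U$-modules.
\item If $R$ is $S_2$, then $R$ is equidimensional, $R=S$, and $H^d_\m(\omega_R)\cong E$.
\end{enumerate}
\end{proposition}

Let $R^\circ$ be the complement of the union of the minimal primes. By local duality, $H^j_\m(M)^\vee$ has dimension at most $j$ when $M$ is finitely generated. Hence, if $R$ is complete and equidimensional, some element of $R^\circ$ kills $H^j_\m(M)$ for all $j<d$.

\subsection{Methods in positive characteristic}
Let $R$ have characteristic $p>0$, and write $q=p^e$. We denote restriction of scalars along the $e$-th Frobenius map by $F^e_*$, and extension of scalars by $\FF^e$. The image of $x\in M$ in $\FF^e(M)$ is written $x^q$. The \emph{tight closure of zero} in $M$ is the submodule
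\[
0^*_M=\{x\in M\mid \text{there is $c\in R^\circ$ with $cx^q=0$ for all $q\gg0$}\}.
\]
Here $cx^q=0$ means that $F^e_*c\otimes x=0$ in $F^e_*R\otimes_RM$. Every homomorphism $M\to M'$ maps $0^*_M$ into $0^*_{M'}$. If $M$ is finitely generated and $\dim M\leq s$, we identify $\FF^e(H^s_\m(M))$ with $H^s_\m(\FF^e(M))$ by \eqref{Top}.

\begin{definition}
An excellent local ring $R$ is \emph{strongly $F$-regular} if $0^*_E=0$. It is \emph{$F$-rational} if it is Cohen-Macaulay and $0^*_{H^d_\m(R)}=0$.
\end{definition}

The following facts are standard; see \cite{HHbase,Smith,Hashimoto,DM}. Strongly $F$-regular rings are $F$-rational, and $F$-rational local rings are normal domains. For excellent local rings, both properties pass to the completion and descend along flat local homomorphisms. An excellent Cohen-Macaulay local ring is $F$-rational if and only if $H^d_\m(R)$ has no nonzero proper submodule stable under Frobenius. An $F$-finite local domain is strongly $F$-regular if and only if for each $c\neq0$ there are $e$ and an $R$-linear map $F^e_*R\to R$ sending $F^e_*c$ to $1$.

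\subsection{Local cohomology of complexes}
Let $G=(0\to G_n\to\cdots\to G_0\to0)$ be a complex of $R$-modules, with $G_i$ in cohomological degree $-i$, and let $\HH^j_\m(G)$ be its local hypercohomology. The chain maps $G\to H_0(G)$ and $G\to G_n[n]$ induce maps
\[
H^{d-n}_\m(H_0(G))\xleftarrow{\ \alpha_G\ }\HH^{d-n}_\m(G)\xrightarrow{\ \beta_G\ }H^d_\m(G_n),
\]
which are natural in $G$.

\begin{lemma}\label{Edge}
Let $G$ be as above.
\begin{enumerate}
\item If $b\in R$ kills $H^{d-n+i}_\m(G_i)$ for $0\leq i<n$, then $b^n\Ker\beta_G=0$.
\item If $n\geq1$ and $H^{d-n+i+1}_\m(G_i)=0$ for $0\leq i\leq n-2$, then the image of $\beta_G$ is the kernel of $H^d_\m(G_n)\to H^d_\m(G_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_{<j}$ be the subcomplex with terms $G_0,\ldots,G_{j-1}$. These subcomplexes filter $G$ with quotients $G_i[i]$, and $\HH^t_\m(G_i[i])=H^{t+i}_\m(G_i)$. We have an exact sequence
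\[
\HH^{d-n}_\m(G_{<n})\to\HH^{d-n}_\m(G)\xrightarrow{\beta_G}H^d_\m(G_n)\xrightarrow{\gamma}\HH^{d-n+1}_\m(G_{<n}).
\]
In (1), the filtration shows that $b^n$ kills the first term. In (2), it shows that $\HH^{d-n+1}_\m(G_{<n-1})=0$, so the last term embeds in $H^d_\m(G_{n-1})$. The composite of $\gamma$ with this embedding is, up to sign, the map induced by the differential.
\end{proof}

By a \emph{resolution $X$ of $N$ of length $n$} we mean an exact sequence
\[
0\to X_n\to\cdots\to X_0\to N\to0
\]
of finitely generated modules, which need not be free. In this case $\alpha_X$ is an isomorphism, and we set
\[
\delta=\beta_X\alpha_X^{-1}:H^{d-n}_\m(N)\to H^d_\m(X_n).
\]
The \emph{truncated minimal resolution} of length $n$ has $X_n=\Omega^n(N)$, and its other terms are those of the minimal free resolution.

\section{Canonical summands and strong $F$-regularity}

We begin with three preparatory results. The first one locates the socle of $E$, and it holds in any characteristic.

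\begin{lemma}\label{Socle}
Let $R$ be complete and $S_2$, and let $X$ be a resolution of $N$ of length $n$. Assume that:
\begin{enumerate}
\item[(a)] $H^{d-n+i+1}_\m(X_i)=0$ for $0\leq i\leq n-2$;
\item[(b)] $X_n=\omega_R\oplus M$ and, if $n\geq1$, the induced map $\omega_R\to X_{n-1}$ is not a split injection.
\end{enumerate}
Then the socle of $E\cong H^d_\m(\omega_R)\subseteq H^d_\m(X_n)$ lies in the image of $\delta$. Conditions (a) and (b) hold for the truncated minimal resolution if $R$ satisfies $(V_n)$ and $\omega_R$ is a summand of $\Omega^n(N)$.
\end{lemma}

\begin{proof}
If $n=0$, then $\delta$ is an isomorphism. Let $n\geq1$. The Matlis dual of $H^d_\m(\omega_R)\to H^d_\m(X_{n-1})$ is the restriction map
\[
\Hom_R(X_{n-1},\omega_R)\to\Hom_R(\omega_R,\omega_R).
\]
It is not surjective, by (b). Hence $E\to H^d_\m(X_{n-1})$ is not injective, so it kills the socle. Now apply Lemma \ref{Edge}(2).

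For the truncated minimal resolution, (a) follows from $(V_n)$. Condition (b) follows from Nakayama's lemma, because $\Omega^n(N)\subseteq\m X_{n-1}$.
\end{proof}

The second is a case of the persistence of tight closure, due to Hochster and Huneke \cite[Theorem 6.24]{HHbase}. We give a proof because our modules are not finitely generated.

\begin{lemma}\label{Persistence}
Let $R$ be complete of characteristic $p>0$. Let $A$ be a finite local $R$-algebra which is a domain, and let $H$ be an $A$-module. Then $0^*_H$ computed over $R$ is contained in $0^*_H$ computed over $A$.
\end{lemma}

\begin{proof}
Let $P=\Ker(R\to A)$. Suppose that $\theta\in H$, $c\in R^\circ$, and $c\theta^q=0$ over $R$ for $q\gg0$. The image of $c$ in $R_P$ is nonzero, so $c\notin P^{[q_1]}R_P$ for some $q_1=p^{e_1}$. We claim that there is an $R$-linear map $\lambda:F^{e_1}_*R\to R/P$ such that $c':=\lambda(F^{e_1}_*c)$ is nonzero.

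Choose a coefficient field and a map $T=K[[t_1,\ldots,t_s]]\to R$ such that $T\to R/P$ is injective and finite. Then $C=R/P^{[q_1]}$ is a finite $T$-module. Nonzero elements of $T$ map outside $P$, so the class of $c$ in $C$ is not $T$-torsion. Thus there is a $T$-linear map $g:C\to T$ with $g(c)\neq0$. Pick a nonzero term $a\,t^{q_1\nu_0+\rho}$ of $g(c)$, where $0\leq\rho_i<q_1$ for all $i$. Pick also a $K$-linear map $\ell:F^{e_1}_*K\to K$ with $\ell(F^{e_1}_*a)\neq0$. The map
\[
h:F^{e_1}_*T\to T,\qquad F^{e_1}_*\Big(\sum_\mu a_\mu t^\mu\Big)\mapsto\sum_\nu\ell(F^{e_1}_*a_{q_1\nu+\rho})\,t^\nu,
\]
is $T$-linear, and $h\circ F^{e_1}_*g$ does not kill $F^{e_1}_*c$. Since $F^{e_1}_*C$ is an $R/P$-module, adjunction gives an $R/P$-linear map $F^{e_1}_*C\to\Hom_T(R/P,T)$ which does not kill $F^{e_1}_*c$. Its target is a finitely generated torsion-free $R/P$-module of rank one, so it embeds in $R/P$. This proves the claim.

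The map $F^e_*\lambda$ and the inclusion $R/P\subseteq A$ induce
\[
F^{e+e_1}_*R\otimes_RH\to F^e_*A\otimes_RH\to F^e_*A\otimes_AH.
\]
This composite sends $F^{e+e_1}_*c\otimes\theta$ to $F^e_*c'\otimes\theta$. Hence $c'\theta^q=0$ over $A$ for $q\gg0$.
\end{proof}

For the third result, Theorem \ref{MainThm} only needs the case where $X_0,\ldots,X_{n-1}$ are free. The following wider class is needed for Theorem \ref{FlatDim}(2).

\begin{definition}
For a finitely generated module $M$, set
\[
M^{\langle e\rangle}=\Hom_R(\Hom_R(\FF^e(M),R),R).
\]
A resolution $X$ of $N$ of length $n$ is \emph{admissible} if $\dim N\leq d-n$ and, for each $i<n$:
\begin{enumerate}
\item the modules $X_i^{\langle e\rangle}$, for $e\geq0$, lie in finitely many isomorphism classes;
\item $(X_i)_\p$ is free for every $\p\in\Supp N$ with $\dim R/\p\geq d-n-1$.
\end{enumerate}
\end{definition}

Free modules satisfy both conditions. If $R$ is normal and $D$ is a Weil divisor, then $R(D)^{\langle e\rangle}\cong R(p^eD)$. So (1) also holds for finite direct sums of divisorial modules whose classes are torsion.

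\begin{proposition}\label{Transfer}
Let $R$ be complete and equidimensional of characteristic $p>0$, and let $X$ be an admissible resolution of $N$ of length $n$. If $\theta\in H^{d-n}_\m(N)$ and $\delta(\theta)\in0^*_{H^d_\m(X_n)}$, then $\theta\in0^*_{H^{d-n}_\m(N)}$.
\end{proposition}

\begin{proof}
We may assume that $n\geq1$. Choose $c\in R^\circ$ with $c\,\delta(\theta)^q=0$ for $q\gg0$. By the first admissibility condition, a single element $b\in R^\circ$ kills $H^j_\m(X_i^{\langle e\rangle})$ for all $j<d$, $i<n$ and $e\geq0$. We show that $b^nc\,\theta^q=0$ for $q\gg0$.

Fix such a $q=p^e$. Set $G_n=\FF^e(X_n)$, and $G_i=X_i^{\langle e\rangle}$ for $i<n$. By naturality of the map from a module to its double dual, these modules form a complex $G$ with a chain map $\FF^e(X)\to G$. Composing with $x\mapsto x^q$ gives an $R$-linear chain map $X\to F^e_*G$. Local cohomology commutes with $F^e_*$, so this map sends $\alpha_X^{-1}(\theta)$ to an element $\theta_e\in\HH^{d-n}_\m(G)$. By naturality, $\beta_G(\theta_e)=\delta(\theta)^q$. Thus $c\theta_e\in\Ker\beta_G$, and Lemma \ref{Edge}(1) gives
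\begin{equation}\label{Killed}
b^nc\,\theta_e=0.
\end{equation}

Let $J=\ann N$ and $N_e=H_0(G)/J^{[q]}H_0(G)$. Consider the natural map
\[
\sigma:\FF^e(N)=H_0(\FF^e(X))\to N_e.
\]
Both modules are killed by $J^{[q]}$. At each prime $\p\supseteq J$ with $\dim R/\p\geq d-n-1$, the map $\FF^e(X)\to G$ is an isomorphism by the second admissibility condition, and hence so is $\sigma$. The kernel and cokernel of $\sigma$ are therefore zero or of dimension at most $d-n-2$. It follows that $H^{d-n}_\m(\sigma)$ is an isomorphism. This isomorphism sends $\theta^q$ to the image of $\alpha_G(\theta_e)$ in $H^{d-n}_\m(N_e)$. By \eqref{Killed}, we get $b^nc\,\theta^q=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{MainTech}
Let $(R,\m,K)$ be a complete $S_2$ local ring of dimension $d$ and characteristic $p>0$. Let $A$ be a finite local $R$-algebra and let $N$ be a finitely generated $A$-module. Assume either that $A$ is $F$-rational and $N=A$, or that $A$ is strongly $F$-regular. Set $n=d-\dim A$. Suppose that the $R$-module $N$ has an admissible resolution $X$ of length $n$ such that:
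\begin{enumerate}
\item[(a)] $H^{d-n+i+1}_\m(X_i)=0$ for $0\leq i\leq n-2$;
\item[(b)] $X_n=\omega_R\oplus M$ and, if $n\geq1$, the induced map $\omega_R\to X_{n-1}$ is not a split injection.
\end{enumerate}
Then $R$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
The ring $A$ is a domain. Let $H=H^{d-n}_\m(N)$. We have $0^*_H=0$ over $A$. In the first case this is the definition of $F$-rationality. In the second case it holds because $H$ is Artinian, so it embeds in a finite direct sum of copies of the injective hull of the residue field of $A$. By Lemma \ref{Persistence}, $0^*_H=0$ over $R$ as well.

Suppose that $0^*_E\neq0$. Then $0^*_E$ contains a generator $u$ of the socle of $E\cong H^d_\m(\omega_R)$, and so $u\in0^*_{H^d_\m(X_n)}$. By Lemma \ref{Socle}, $u=\delta(\theta)$ for some $\theta\in H$. Proposition \ref{Transfer} gives $\theta\in0^*_H=0$. Hence $u=0$, a contradiction.
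\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Since $R$ is excellent, the hypotheses pass to $\widehat R\to\widehat A$. Strong $F$-regularity descends from $\widehat R$, so we may assume that $R$ is complete. Let $X$ be the truncated minimal resolution of $A$ of length $n$. By Lemma \ref{Socle}, it satisfies (a) and (b), and $\delta\neq0$. In particular $H^{d-n}_\m(A)\neq0$. Since $A$ is Cohen-Macaulay, $\dim A=d-n$. Thus $X$ is admissible, and Theorem \ref{MainTech} applies.

The converse is a standard duality argument. Let $R$ be $F$-finite and strongly $F$-regular. Identify $\omega_R$ with an ideal of the domain $R$, and pick $0\neq c\in\omega_R$. Some $R$-linear map $F^e_*R\to R$ sends $F^e_*c$ to $1$. Its restriction to $F^e_*\omega_R$ is surjective, so $R$ is a summand of $F^e_*\omega_R$. Therefore $\omega_R$ is a summand of
\[
\Hom_R(F^e_*\omega_R,\omega_R)\cong F^e_*\Hom_R(\omega_R,\omega_R)\cong F^e_*R.
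\]
We can take $A=F^e_*R$ and $n=0$.
\end{proof}

For canonical ideals, no depth hypothesis is needed.

\begin{corollary}\label{NoS2}
Let $R$ be an excellent local ring of characteristic $p>0$ with a canonical ideal $I\subsetneq R$. If $R/I$ is $F$-rational, then $R$ is strongly $F$-regular.
\end{corollary}

\begin{proof}
We may assume that $R$ is complete. Since $\Omega^1(R/I)=I$, by Theorem \ref{MainThm} it is enough to show that $R$ is $S_2$. Let $U$ and $S=\Hom_R(I,I)$ be as in Proposition \ref{Canonical}. If $\dim R/\p=d$, then $I_\p\cong\omega_{R_\p}$ has the same length as $R_\p$, so $I\not\subseteq\p$. Hence the prime ideal $I$ satisfies $\dim R/I\leq d-1$.

By Proposition \ref{Canonical}(1), $I\cap U=0$, so $I$ embeds in $S$. Its image is an ideal of $S$: for $s\in S$ and $a\in I$, the product $sa$ is multiplication by $s(a)\in I$. The ring $S/I$ contains $R/(I+U)$, so it is nonzero.

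Let $\p\in\Ass_R(S/I)$. Then $\p\supseteq I+U$, so $\p/U$ has positive height and $\depth S_\p\geq1$. The sequence $0\to I\to S\to S/I\to0$ gives $\depth I_\p=1$. As $I$ is $S_2$ over $R/U$, the prime $\p/U$ has height one, and thus $\dim R/\p=d-1$. This forces $\p=I$.

We conclude that $U\subseteq I$, so $U=0$, and that $S/I$ is torsion-free over $R/I$. Moreover, $S/R$ has smaller dimension than $R/I$. So $S/I$ is a finite birational extension of the normal domain $R/I$. Therefore $R=S$, which is $S_2$.
\end{proof}

We turn to maps of finite flat dimension. A normal local ring is \emph{$\QQ$-Gorenstein} if it has a canonical module whose divisor class is torsion. In Theorem \ref{FlatDim}(2), normality is automatic by part (1).

\begin{proof}[Proof of Theorem \ref{FlatDim}]
By \cite[Theorem 1.1 and Section 3]{AFH}, the map $R\to\widehat A$ factors through a complete local ring $R'$ with the following properties: $R\to R'$ is flat and local with regular closed fiber, $R'\to\widehat A$ is surjective, and $\pd_{R'}\widehat A<\infty$. Both conclusions descend from $R'$ to $R$.

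(1) We may replace $R\to A$ by $R'\to\widehat A$. So $R$ is complete, $A=R/I$, and $n=\pd_RA$ is finite. We may assume that $n\geq1$. The intersection theorem \cite[Section 9.4]{BH} and the Auslander-Buchsbaum formula give
\[
d\leq n+\dim A=n+\depth A=\depth R.
\]
Hence $R$ is Cohen-Macaulay and $\dim A=d-n$. The minimal free resolution $L$ of $A$ is admissible. Its differentials have entries in $\m$, so the map $H^d_\m(L_n)\to H^d_\m(L_{n-1})$ kills the socle. By Lemma \ref{Edge}(2), this socle lies in the image of $\delta$. By Proposition \ref{Transfer} and Lemma \ref{Persistence}, the image of $\delta$ meets $0^*_{H^d_\m(L_n)}$ trivially. Thus $0^*_{H^d_\m(L_n)}=0$. Since $L_n$ is free and nonzero, $R$ is $F$-rational.

(2) By (1), $R$ and $R'$ are Cohen-Macaulay and normal. We have $\omega_{R'}\cong\omega_R\otimes_RR'$ \cite[Theorem 3.3.14]{BH}, so $R'$ is $\QQ$-Gorenstein. We may therefore make the same reduction as in (1).

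Set $X=\omega_R\otimes_RL$ and $N=\omega_R/I\omega_R$. A maximal Cohen-Macaulay module has no higher Tor against a module of finite projective dimension, so $X$ is a resolution of $N$. Let $\p\supseteq I$ be a prime with $\dim R/\p\geq d-n-1$. Then $A_\p$ is normal of dimension at most one, hence regular. Its residue field has finite projective dimension over $A_\p$, and therefore over $R_\p$. So $R_\p$ is regular and $(\omega_R)_\p$ is free. As the class of $\omega_R$ is torsion, $X$ is admissible.

Condition (a) holds because $\omega_R$ is maximal Cohen-Macaulay. Condition (b) holds because $X_n$ is a nonzero direct sum of copies of $\omega_R$ and maps into $\m X_{n-1}$. Theorem \ref{MainTech} finishes the proof.
\end{proof}

We close the section with some examples.

\begin{example}
Let $K$ be a field of characteristic $p>0$.
\begin{enumerate}
\item Let $S$ be the power series ring over $K$ in seven variables, and let $J$ be the ideal of $2\times2$ minors of a $3\times2$ matrix formed from six of them. Let $R$ be the subring of series with terms of even degree only. Then $\omega_R$ is the odd part of $S$, so $R$ is not Gorenstein. The even part of the Hilbert-Burch resolution of $S/J$ is
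\[
0\to\omega_R^{\oplus2}\to R^{\oplus3}\to R\to A\to0,\qquad A=R/(J\cap R).
\]
The ring $A$ is the completion of a normal affine semigroup ring, so it is $F$-rational. Thus Theorem \ref{MainThm} applies with $n=2$, to an ideal which is neither canonical nor of finite projective dimension.

\item The ring $R=K[[s^3,s^2t,st^2,t^3]]$, with $p\neq3$, has no canonical ideal with $F$-rational quotient \cite[Section 3]{DSNB}. Theorem \ref{MainThm} applies to it with $n=0$ and $A=K[[s,t]]$, since $\omega_R$ is the summand of $A$ in degrees congruent to $1$ modulo $3$.

\item Let $A=K[[s,t]]$ and $R=K+(s,t)^2A$. Then $\omega_R\cong A$, but $R$ is not normal. So the $S_2$ hypothesis cannot be removed from Theorem \ref{MainThm}. We do not know whether $(V_n)$ can be removed when $n\geq2$.
\end{enumerate}
\end{example}

\begin{remark}
Let $R$ be complete and normal, and let $D$ be a prime divisor such that $A=R/R(-D)$ is strongly $F$-regular. Suppose that $K_R+D$ is $\QQ$-Cartier, and Cartier at the codimension one points of $D$. Then Theorem \ref{MainTech} applies to the resolution $0\to R(K_R)\to R(K_R+D)\to N\to0$, and $R$ is strongly $F$-regular. This is a known consequence of inversion of adjunction \cite{Das,MSTWW}. Those papers also treat boundary divisors, which we do not consider.
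\end{remark}

\section{Thresholds and mixed characteristic}

We first show that larger values of $n$ in Theorem \ref{MainThm} force milder singularities. Let $A$ be an $F$-rational finite local $R$-algebra of dimension $s$, and let $F^e$ denote the $e$-th Frobenius action on $H^s_\m(A)$. Set
\[
\nu_A(q)=\max\{r\mid\m^rF^e(\theta)\neq0\text{ for all }0\neq\theta\in H^s_\m(A)\},\qquad t(A)=\limsup_{q\to\infty}\frac{\nu_A(q)}{q}.
\]
This is a form of the $F$-injective threshold of $\m A$. If $A$ is Gorenstein, it is the $F$-pure threshold of $\m A$ defined in \cite{TW}.

\begin{theorem}\label{Threshold}
Under the hypotheses of Theorem \ref{MainThm}, we have $t(R)\geq n+t(A)$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. By Theorem \ref{MainThm} it is $F$-rational, hence Cohen-Macaulay. Let $X$ be the truncated minimal resolution of $A$ of length $n$, and write $\Omega^i=\Omega^i(A)$. By the Artin-Rees lemma there is $k$ such that
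\[
\Omega^{i+1}\cap\m^{j+k}X_i\subseteq\m^j\Omega^{i+1}\quad\text{for all $j\geq0$ and $0\leq i<n$}.
\]

Fix $q=p^e\geq k$. Call an additive map $\phi$ \emph{$q$-linear} if $\phi(rx)=r^q\phi(x)$ for $r\in R$. We construct $q$-linear maps $\phi_i:\Omega^i\to\m^{i(q-k)}\Omega^i$ for $0\leq i\leq n$. Let $\phi_0$ be the $e$-th Frobenius map of $A$. Given $\phi_i$ with $i<n$, choose images of a basis to lift it to a $q$-linear map $\psi_i:X_i\to\m^{i(q-k)}X_i$. Since $\Omega^{i+1}\subseteq\m X_i$, we have
\[
\psi_i(\Omega^{i+1})\subseteq\Omega^{i+1}\cap\m^{q+i(q-k)}X_i\subseteq\m^{(i+1)(q-k)}\Omega^{i+1}.
\]
Let $\phi_{i+1}$ be the restriction of $\psi_i$. Then $\psi_0,\ldots,\psi_{n-1},\phi_n$ form a chain map $X\to F^e_*X$ which lifts the Frobenius map of $A$.

Let $\eta$ be a nonzero element of the socle of $H^d_\m(R)$. Since $\omega_R=H^d_\m(R)^\vee$, there is $w\in\omega_R\subseteq\Omega^n$ such that $w\otimes\eta$ is nonzero in $\omega_R\otimes_RH^d_\m(R)\cong E$. By Lemma \ref{Socle}, $w\otimes\eta=\delta(\theta)$ for some $\theta\neq0$. Naturality gives
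\[
\delta(F^e(\theta))=\phi_n(w)\otimes F^e(\eta)\quad\text{in }\Omega^n\otimes_RH^d_\m(R).
\]
The map $\delta$ is injective, by Lemma \ref{Edge}(1) with $b=1$. So this element is not killed by $\m^{\nu_A(q)}$. Because $\phi_n(w)\in\m^{n(q-k)}\Omega^n$, we obtain
\[
\m^{\nu_A(q)+n(q-k)}F^e(\eta)\neq0.
\]
Every nonzero element of $H^d_\m(R)$ has a nonzero multiple in the socle. Hence $\nu_R(q)\geq\nu_A(q)+n(q-k)$, and the result follows.
\end{proof}

The bound is sharp for all $0\leq n\leq d$. Indeed, if $R$ is regular and $A$ is its quotient by $n$ elements of a regular system of parameters, then $t(R)=d$ and $t(A)=d-n$.

We now allow $R$ to have mixed characteristic. An $R$-algebra $B$ is \emph{big Cohen-Macaulay} if $\m B\neq B$ and every system of parameters of $R$ is a regular sequence on $B$. Then $H^j_\m(B)=0$ for $j<d$, and $H^d_\m(B)\neq0$. We use weak functoriality \cite{Andre}: every local homomorphism of complete local domains extends to a map between some big Cohen-Macaulay algebras over them. Following \cite{MS}, a complete local ring $A$ is \emph{BCM-rational} if it is Cohen-Macaulay and its top local cohomology module injects into that of every big Cohen-Macaulay $A$-algebra. Such rings are domains, and complete $F$-rational rings are BCM-rational \cite[Section 3]{MS}.

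The next theorem takes the criterion of \cite[Proposition 6.31]{MS}, which concerns a canonical ideal in a domain, to arbitrary codimension.

\begin{theorem}\label{Mixed}
Let $R$ be a complete $S_2$ local ring of residue characteristic $p>0$ which satisfies $(V_n)$. Let $A$ be a BCM-rational finite local $R$-algebra such that $\omega_R$ is a direct summand of $\Omega^n(A)$.
\begin{enumerate}
\item The map $R\to B$ is pure for every big Cohen-Macaulay $R$-algebra $B$ which has an $R$-algebra map to a big Cohen-Macaulay $A$-algebra.
\item $R$ is a Cohen-Macaulay domain, and it is a direct summand of every module-finite extension domain.
\item If $A$ has characteristic $p$ and is $F$-rational, then $R\to B$ is pure for every big Cohen-Macaulay $R$-algebra $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the truncated minimal resolution of $A$ of length $n$, and set $H=H^{d-n}_\m(A)$. By Lemma \ref{Socle}, a socle generator $u$ of $E$ equals $\delta(\theta)$ for some $0\neq\theta\in H$. In particular $\dim A=d-n$.

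Let $B$ be a big Cohen-Macaulay $R$-algebra. We claim that $R\to B$ is pure whenever the natural map $\iota_B:H\to H^{d-n}_\m(B\otimes_RA)$ is injective. If $R\to B$ is not pure, then $E\to B\otimes_RE$ is not injective, so $1\otimes u=0$. Let $G=B\otimes_RX$. By Lemma \ref{Edge}(1) with $b=1$, the map $\beta_G$ is injective. Hence $\alpha_X^{-1}(\theta)$ maps to zero in $\HH^{d-n}_\m(G)$. Applying $\alpha_G$ gives $\iota_B(\theta)=0$, which proves the claim.

(1) If $B$ maps to a big Cohen-Macaulay $A$-algebra $C$, then the injection $H\to H^{d-n}_\m(C)$ factors through $\iota_B$.

(2) Let $P_0$ be a minimal prime of $R$ contained in $\Ker(R\to A)$. Since $R$ is equidimensional, weak functoriality for $R/P_0\to A$ gives an algebra $B$ as in (1) with $P_0B=0$. Purity of $R\to B$ shows that $P_0=0$ and that $R$ is Cohen-Macaulay.

Now let $R\subseteq S$ be a module-finite extension domain. Some prime of $S\otimes_RA$ lies over the zero ideal of $A$. The quotient by this prime is a module-finite extension domain $A'$ of $A$. Weak functoriality for $S\to A'$ gives an $S$-algebra $B$ as in (1). Hence $R\to S$ is pure, and so it splits.

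(3) The map $\iota_B$ is induced by a homomorphism of rings of characteristic $p$. Its kernel is therefore stable under Frobenius, so it is $0$ or $H$. By \eqref{Top}, the target of $\iota_B$ is $B\otimes_RH$, which is generated over $B$ by the image. So it is enough to show that $B\otimes_RH\neq0$.

We argue as in Hochster's theory of solid modules \cite{Solid}. Since $H^d_\m(B)\neq0$, there is a nonzero $R$-linear map $B\to\omega_R$. By (2), $R$ is a domain, so the image $W$ of this map is finitely generated with full support. Therefore
\[
\Ass\Hom_R(W,H^\vee)=\Supp W\cap\Ass H^\vee\neq\emptyset.
\]
Thus $(B\otimes_RH)^\vee\cong\Hom_R(B,H^\vee)$ is nonzero.
\end{proof}

\begin{thebibliography}{MSTWW22}

\bibitem[AKM98]{AKM} I.~M. Aberbach, M.~Katzman, and B.~MacCrimmon, \emph{Weak $F$-regularity deforms in $\QQ$-Gorenstein rings}, J. Algebra 204 (1998).

\bibitem[And20]{Andre} Y.~Andr\'e, \emph{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. 33 (2020); arXiv:1801.10010.

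\bibitem[Aoy83]{Aoyama} Y.~Aoyama, \emph{Some basic results on canonical modules}, J. Math. Kyoto Univ. 23 (1983).

\bibitem[AFH94]{AFH} L.~L. Avramov, H.-B. Foxby, and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra 164 (1994).

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Das15]{Das} O.~Das, \emph{On strongly $F$-regular inversion of adjunction}, J. Algebra 434 (2015); arXiv:1310.8252.

\bibitem[DM19]{DM} R.~Datta and T.~Murayama, \emph{Permanence properties of $F$-injectivity}, arXiv:1906.11399.

\bibitem[DSNB16]{DSNB} A.~De Stefani and L.~N\'u\~nez-Betancourt, \emph{A sufficient condition for strong $F$-regularity}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1411.7078.

\bibitem[Dut89]{Dutta} S.~P. Dutta, \emph{Syzygies and homological conjectures}, in Commutative Algebra, MSRI Publ. 15, Springer, 1989.

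\bibitem[Ene03]{Enescu} F.~Enescu, \emph{Applications of pseudocanonical covers to tight closure problems}, J. Pure Appl. Algebra 178 (2003).

\bibitem[Has10]{Hashimoto} M.~Hashimoto, \emph{$F$-pure homomorphisms, strong $F$-regularity, and $F$-injectivity}, Comm. Algebra 38 (2010).

\bibitem[Hoc94]{Solid} M.~Hochster, \emph{Solid closure}, Contemp. Math. 159 (1994).

\bibitem[HH94a]{HHbase} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. 346 (1994).

\bibitem[HH94b]{HHomega} M.~Hochster and C.~Huneke, \emph{Indecomposable canonical modules and connectedness}, Contemp. Math. 159 (1994).

\bibitem[Ma14]{Ma} L.~Ma, \emph{A sufficient condition for $F$-purity}, J. Pure Appl. Algebra 218 (2014).

\bibitem[MS21]{MS} L.~Ma and K.~Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen-Macaulay algebras}, Duke Math. J. 170 (2021); arXiv:1806.09567.

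\bibitem[MSTWW22]{MSTWW} L.~Ma, K.~Schwede, K.~Tucker, J.~Waldron, and J.~Witaszek, \emph{An analog of adjoint ideals and PLT singularities in mixed characteristic}, J. Algebraic Geom. 31 (2022); arXiv:1910.14665.

\bibitem[Sch09]{Schwede} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory 3 (2009).

\bibitem[Sin99]{Singh} A.~K. Singh, \emph{$F$-regularity does not deform}, Amer. J. Math. 121 (1999).

\bibitem[Smi97]{Smith} K.~E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997).

\bibitem[Tak04]{Takagi} S.~Takagi, \emph{$F$-singularities of pairs and inversion of adjunction of arbitrary codimension}, Invent. Math. 157 (2004); arXiv:math/0305286.

\bibitem[TW04]{TW} S.~Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds}, J. Algebra 282 (2004).

\bibitem[Tak06]{Takahashi} R.~Takahashi, \emph{Syzygy modules with semidualizing or G-projective summands}, J. Algebra 295 (2006); arXiv:math/0501342.

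\end{thebibliography}

\end{document}
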